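\documentclass[12pt,twoside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{microtype}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\oG}{\overline{\mathfrak{G}}}
\newcommand{\oH}{\overline{\mathfrak{H}}}
\newcommand{\oL}{\overline{\mathfrak{L}}}
\newcommand{\ta}{{\bar{a}}}
\newcommand{\tb}{{\bar{b}}}
\newcommand{\td}{{\bar{d}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
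\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Automatic homeomorphicity and Ramsey expansions]{On automatic homeomorphicity and Ramsey expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed transformation monoid or clone has automatic homeomorphicity if each of its isomorphisms onto a closed monoid or clone on a countable set is a homeomorphism. We characterize the $\omega$-categorical structures $\bB$ such that the endomorphism monoid and the polymorphism clone of every structure interpretable in $\bB$ have this property. If $\bB$ is homogeneous in a finite relational signature, then this happens if and only if $\bB$ has an $\omega$-categorical Ramsey expansion. In particular, every closed monoid or clone that contains the automorphisms of the rationals, of the generic poset, or of the Rado graph has automatic homeomorphicity. We also prove that the monoid of non-expansive selfmaps of the rational Urysohn space has automatic continuity and a unique Polish semigroup topology.
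\end{abstract}

\maketitle

The symmetries of a countable structure can be composed, and they can converge pointwise. For $\omega$-categorical structures these two pieces of data together carry a great deal of information. The topological automorphism group determines such a structure up to first order bi-interpretability \cite{AhlZie86}, and the topological polymorphism clone determines it up to primitive positive bi-interpretability \cite{BodPin15}. One would therefore like to know when composition alone already determines convergence.

For automorphism groups this question is usually approached through the small index property (cf.\ \cite{DixNeuTho86,KecRos07}) or through Rubin's $\forall\exists$-interpretations \cite{Rub94}. For monoids and clones its systematic study began with Bodirsky, Pinsker and Pongr\'acz \cite{BodPinPon17}. In their terminology, $\End(\bA)$ has \emph{automatic homeomorphicity} if all its isomorphisms onto endomorphism monoids of countable structures are homeomorphisms. They established this property for several structures, among them the Rado graph, and they found an $\omega$-categorical structure for which it fails.

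The starting point of the present paper is the work of Ch.~Pech and M.~Pech \cite{PecPec16}. They considered the endomorphism monoids of the rationals $(\bQ,\le)$, of the generic poset $(\bP,\le)$, and of the rational Urysohn space. They showed that an isomorphism from one of these onto $\End(\bC)$ is a homeomorphism, provided that $\End(\bC)$ has finitely many weak orbits. Since then, automatic homeomorphicity without such a proviso has been obtained for, among others,
\begin{itemize}
\item the endomorphism monoids of $(\bQ,<)$ and $(\bQ,\le)$, and the polymorphism clone of $(\bQ,\le)$ \cite{BehTruVar17},
\item the monoids and clones of certain reducts of the rationals \cite{TruVar16} (see also \cite{Bar15}),
\item the polymorphism clones of $(\bP,\le)$ and of certain free homogeneous structures \cite{PecPec18}.
\end{itemize}
The stronger property of carrying only one Polish semigroup topology is known for
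\begin{itemize}
\item the full transformation monoid \cite{EJMMMP23},
\item the endomorphism monoids of the Rado graph, the generic poset, and some further homogeneous structures \cite{EJMPP23},
\item the endomorphism monoid of $(\bQ,\le)$ \cite{PinSch23}.
\end{itemize}

These results depend on special features of the monoids in question, such as the existence of universal endomorphisms. General theorems are available for the closure of the automorphism group. Lascar studied isomorphisms between such closures for $G$-finite structures, and Marimon and Pinsker proved that for $\omega$-categorical $\bA$ automatic homeomorphicity passes from $\Aut(\bA)$ to its closure, although it need not pass to $\End(\bA)$; for both see the survey \cite{MarPin25}. Closest to our setting is a recent theorem by Karl and Pinsker \cite{KarPin26}: if a closed clone contains the automorphism group of a homogeneous Ramsey structure in a finite relational signature, then its homomorphisms to the clone of projections are continuous.

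We are going to determine exactly for which $\omega$-categorical structures $\bB$ the endomorphism monoids, or the polymorphism clones, of \emph{all} structures interpretable in $\bB$ have automatic homeomorphicity (Theorem~\ref{main}). If $\bB$ is homogeneous in a finite relational signature, then the condition is simply that $\bB$ has an $\omega$-categorical Ramsey expansion (Theorem~\ref{mainfin}). Nothing is assumed about constant endomorphisms, weak orbits, algebraicity, or the small index property. Thus the theorems of \cite{PecPec16} on $(\bQ,\le)$ and $(\bP,\le)$ extend, without the proviso, to all closed monoids and clones above the respective automorphism groups, and to many other structures (Corollary~\ref{examples}). The Ramsey hypothesis cannot be dropped, because of the recent counterexample \cite{Cex26} to the Ramsey expansion conjecture (Corollary~\ref{cex}). On the way we obtain an algebraic description of the continuous homomorphisms that contains the above result of Karl and Pinsker (Theorem~\ref{criterion}).

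The rational Urysohn space is not $\omega$-categorical and needs a separate argument. We show that its endomorphism monoid has a unique Polish semigroup topology, and that all its homomorphisms into second countable topological semigroups are continuous (Theorem~\ref{urysohn}). The same proof gives the latter property for $\End(\bP,\le)$, where it is listed as unknown in \cite{BarEll26}.

\section{Preliminaries}

\subsection{Transformation monoids and clones}
All structures are relational and countable. Their signatures may be infinite. Countable sets are discrete, and sets of functions between them carry the topology of pointwise convergence. This topology is metrizable and makes composition jointly continuous. We write $fg$ for $f\circ g$, and we apply functions to tuples entry by entry.

By $\fS_X$, $\fT_X$, and $\fO_X$ we denote the symmetric group, the full transformation monoid, and the clone of all finitary operations on $X$. The last of these is the topological sum of its $k$-ary parts, $k\ge 1$. The closed submonoids of $\fT_X$ are exactly the monoids $\End(\bX)$, and the closed subclones of $\fO_X$ are exactly the polymorphism clones $\Pol(\bX)$, where $\bX$ ranges over the structures on $X$. Monoid homomorphisms preserve the identity. Clone homomorphisms preserve arities, projections, and composition. The \emph{weak orbits} of $\fM\le\fT_X$ are the classes of the least equivalence relation that contains all pairs $(x,f(x))$ with $f\in\fM$.

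\begin{definition}
Let $\cK$ be a class of structures. The monoid $\End(\bA)$ has \emph{automatic homeomorphicity with respect to $\cK$} if for each $\bC\in\cK$ all isomorphisms $\End(\bA)\to\End(\bC)$ are homeomorphisms. The definition for $\Pol(\bA)$ is analogous. When $\cK$ is not mentioned, it is the class of all countable structures.
\end{definition}

\subsection{Oligomorphic groups}
A group $\fG\le\fS_B$ is \emph{oligomorphic} if it has finitely many orbits on each $B^n$. A structure is \emph{$\omega$-categorical} if its automorphism group is oligomorphic. We write $\oG$ for the closure of $\fG$ in $\fT_B$. For finite $F\subseteq B$, the pointwise stabilizers of $F$ are denoted by $\fG_F$ and $\oG_F$. Note that $\oG_F$ is the closure of $\fG_F$, and that $\fG_F$ is oligomorphic if $\fG$ is.

Let $I$ be countable and let $f,f'\colon I\to B$. We write $f\equiv_\fG f'$ if for every finite $J\subseteq I$ there is a $g\in\fG$ such that $gf$ and $f'$ agree on $J$. A function into $B^n$, or a countable family of such functions, will be regarded as a single function into $B$ whenever this is convenient. The next lemma is well known (cf.\ \cite{BodPin15,BodPinPon21}).

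\begin{lemma}\label{compact}
Let $\fG\le\fS_B$ be oligomorphic, and let $f_j\colon I\to B$ for $j<\omega$.
\begin{enumerate}
\item There are $g_j\in\fG$ such that $(g_jf_j)_{j<\omega}$ has a convergent subsequence.
\item If $f_j\equiv_\fG f_0$ for all $j$, then there are $\alpha_j\in\oG$ such that $\alpha_jf_j$ does not depend on $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $I$ as an increasing union of finite sets $I_i$.

(1) By a diagonal argument we pass to a subsequence in which, for every $i$, the restrictions to $I_i$ of all $f_j$ with $j\ge i$ lie in one orbit. Then we choose the $g_j$ inductively, so that $g_{j+1}f_{j+1}$ and $g_jf_j$ agree on $I_j$.

(2) Choose $h_{j,i}\in\fG$ such that $h_{j,i}f_j$ and $f_0$ agree on $I_i$. Apply (1) to the sequence whose $i$-th term is the family $(h_{j,i})_{j<\omega}$. We obtain $g_i\in\fG$ such that, along a subsequence, $\alpha_j:=\lim_i g_ih_{j,i}$ exists for all $j$. Then $\alpha_jf_j=\lim_i g_if_0$ for all $j$.
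\end{proof}

\subsection{Interpretations}\label{interp}
Let $\bB$ be $\omega$-categorical and let $\fG=\Aut(\bB)$. By the Ryll-Nardzewski Theorem, the relations definable in $\bB$ without parameters are the $\fG$-invariant ones. A structure $\bA$ is \emph{interpretable} in $\bB$ if there are a $\fG$-invariant set $U\subseteq B^m$ and a surjection $p\colon U\to A$ such that the preimages of equality and of all basic relations of $\bA$ are $\fG$-invariant. If $p=\id_B$, then $\bA$ is a \emph{first order reduct} of $\bB$. Every closed monoid or clone on $B$ that contains $\fG$ is the endomorphism monoid or the polymorphism clone of a first order reduct of $\bB$.

Given an interpretation, each $\alpha\in\oG$ induces an injective endomorphism $\alpha^A$ of $\bA$ by $\alpha^A(p(u)):=p(\alpha(u))$. The map $\alpha\mapsto\alpha^A$ is a continuous monoid homomorphism, and $\Aut(\bA)$ is oligomorphic.

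\subsection{Ramsey expansions}
A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. This property passes to finite products \cite{KecPesTod05} and to open subgroups \cite{BodPinTsa13}.

\begin{definition}
Let $\bB$ be $\omega$-categorical and let $\fG=\Aut(\bB)$. A \emph{Ramsey subgroup} of $\fG$ is a closed, oligomorphic, extremely amenable subgroup $\fH$. It has the \emph{expansion property} if for every finite tuple $\tb$ in $B$ there is a finite $S\subseteq B$ such that each set $g(S)$, $g\in\fG$, contains all entries of some tuple from the $\fH$-orbit of $\tb$.

An orbit $\Omega\subseteq B^m$ of $\fG$ has \emph{finite Ramsey degree} if there is a $t<\omega$ such that for every function $c$ from $\Omega$ to a finite set and for every finite $S\subseteq\Omega$ some $g\in\fG$ satisfies $|c(g(S))|\le t$.
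\end{definition}

By the theorem of Kechris, Pestov and Todorcevic \cite{KecPesTod05}, the Ramsey subgroups are the automorphism groups of the \emph{$\omega$-categorical Ramsey expansions} of $\bB$. The reader may take this as the definition of the latter. We need the following form of a theorem by Zucker. It is obtained by applying the original to the homogeneous structure whose basic relations are the orbits of $\fG$ (cf.\ also \cite{Ngu13}).

\begin{theorem}[Zucker \cite{Zuc16}]\label{zucker}
Let $\bB$ be infinite and $\omega$-categorical. If all orbits of $\Aut(\bB)$ on finite tuples have finite Ramsey degree, then $\Aut(\bB)$ has a Ramsey subgroup with the expansion property.
\end{theorem}

\section{Canonically finite structures}

\begin{definition}
Let $\fL$ be a group acting on a countable set $D$, and let $\fG\le\fS_B$. A function $f\colon D\to B^n$ is \emph{$(\fL,\fG)$-canonical} if $fl\equiv_\fG f$ for all $l\in\fL$. Its $\equiv_\fG$-class is then called its \emph{behaviour}.
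\end{definition}

For canonical $f$ we also have $f\iota\equiv_\fG f$ whenever $\iota$ is a pointwise limit of elements of $\fL$. The following lemma is due to Bodirsky, Pinsker and Tsankov \cite{BodPinTsa13}. We recall the proof from \cite{BodPin21}.

\begin{lemma}\label{canon}
Let $\fL$ be an extremely amenable group that acts continuously on $D$, and let $\fG\le\fS_B$ be oligomorphic. Then for every $f\colon D\to B^n$ the closure of $\fG f\fL$ contains an $(\fL,\fG)$-canonical function.
\end{lemma}
\begin{proof}
Let $O_r$ be the finite set of orbits of $\fG$ on $(B^n)^r$. Let $\tp_r(f)\colon D^r\to O_r$ map $\td$ to the orbit of $f(\td)$, and let $\tp(f):=(\tp_r(f))_{r\ge1}$. Then $f\equiv_\fG f'$ if and only if $\tp(f)=\tp(f')$. The group $\fL$ acts continuously on the compact metrizable space $\prod_r O_r^{D^r}$. Hence there are $l_j\in\fL$ such that $\tp(fl_j)$ converges to a fixed point. By Lemma~\ref{compact} we may assume that $g_jfl_j\to c$ for suitable $g_j\in\fG$. Then $\tp(c)$ is this fixed point, so $c$ is canonical.
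\end{proof}

\begin{definition}\label{canfin}
An $\omega$-categorical structure $\bB$ is \emph{canonically finite} if $\fG=\Aut(\bB)$ has a Ramsey subgroup $\fH$ such that, for all $m,n\ge1$, the $(\fH,\fG)$-canonical functions $B^m\to B^n$ have only finitely many behaviours. Here $\fH$ acts diagonally on $B^m$.
\end{definition}

\begin{lemma}\label{finhom}
Let $\bB$ be homogeneous in a finite relational signature. Then $\bB$ is canonically finite if and only if it has an $\omega$-categorical Ramsey expansion.
\end{lemma}
\begin{proof}
One direction holds by definition. For the other, let $\fH$ be a Ramsey subgroup, and let $r\ge2$ bound the arities of the signature. By homogeneity, the $\equiv_\fG$-class of $f\colon B^m\to B^n$ is determined by $\tp_r(f)$. If $f$ is canonical, then $\tp_r(f)$ is constant on each of the finitely many orbits of $\fH$ on $(B^m)^r$. This leaves finitely many possibilities.
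\end{proof}

\begin{example}\label{vector}
The countably infinite vector space $V$ over $\mathbb{F}_2$ is not canonically finite. For $x\in V$ let $\nu_d(x)$ be evaluation at $x$, considered as a linear form on the polynomial functions of degree at most $d$ on $V$. These forms span a countable space, which we embed into $V$. The resulting map $\nu_d\colon V\to V$ is canonical, because automorphisms of $V$ preserve the linear dependencies among the $\nu_d(x)$. The sum of $\nu_d$ over an $e$-dimensional subspace vanishes if and only if $e>d$. Hence the $\nu_d$ have pairwise different behaviours.
\end{example}

Canonical finiteness survives the naming of parameters:

\begin{lemma}\label{param}
Let $\bB$, $\fG$, $\fH$ be as in Definition~\ref{canfin}. Let $F\subseteq B$ be finite, and let $D\subseteq B^m$ be non-empty and $\fG$-invariant. Then the $(\fH_F,\fG_F)$-canonical functions $D\to B^n$ have only finitely many behaviours.
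\end{lemma}
\begin{proof}
Let $\ta\in B^l$ enumerate $F$. For $f\colon D\to B^n$ put $f^\ta(d):=(\ta,f(d))$. The $\equiv_\fG$-class of $f^\ta$ determines the $\equiv_{\fG_F}$-class of $f$.

For each $\tb$ in the $\fH$-orbit of $\ta$ fix $h_\tb\in\fH$ with $h_\tb(\tb)=\ta$. Given an $(\fH_F,\fG_F)$-canonical $f$, choose $f^+\colon B^{l+m}\to B^{l+n}$ such that
\[ f^+(\tb,d)=f^\ta(h_\tb(d)) \]
for all these $\tb$ and all $d\in D$. If $h\in\fH$, then $h_{h(\ta)}h\in\fH_F$. So the function $d\mapsto f^+(h(\ta),h(d))$ on $D$ is $\equiv_\fG$-equivalent to $f^\ta$. Consequently, for every $c$ in the closure of $\fG f^+\fH$, the function $d\mapsto c(\ta,d)$ on $D$ is $\equiv_\fG$-equivalent to $f^\ta$. By Lemma~\ref{canon}, we can take $c$ to be $(\fH,\fG)$-canonical. There are finitely many possibilities for the behaviour of $c$, and it determines the behaviour of $f$.
\end{proof}

\section{Continuous homomorphisms}

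Throughout this section $\bB$ is canonically finite, and $\fG$ and $\fH$ are as in Definition~\ref{canfin}. For a $k$-ary function $f$ and a tuple $\iota=(\iota_1,\dots,\iota_k)$ of unary functions we write $f\iota$ for the function
\[ (x_1,\dots,x_k)\mapsto f(\iota_1(x_1),\dots,\iota_k(x_k)). \]
The next proposition takes over the role that gate coverings play in \cite{BodPinPon17,PecPec16}. Note that no regularity is required of $\varphi$.

\begin{proposition}\label{key}
Let $F\subseteq B$ be finite, let $U\subseteq B^m$ be non-empty and $\fG$-invariant, and put $\fL:=(\fH_F)^k$ and $\oL:=(\oH_F)^k$. Let $W$ be a closed set of functions $U^k\to B^n$, and let $\varphi$ be a function on $W$. Suppose that
\[ \alpha f\iota\in W\quad\text{and}\quad\varphi(\alpha f\iota)=\varphi(f) \]
for all $f\in W$, $\alpha\in\oG_F$, and $\iota\in\oL$. Then $\varphi$ is locally constant.
\end{proposition}
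\begin{proof}
We first show that for $f_j\in W$, $\beta_j\in\fG_F$, and $h_j\in\fL$,
\begin{equation}\label{twolimits}
f_j\to f\ \text{ and }\ \beta_jf_jh_j\to c\quad\text{imply}\quad\varphi(f)=\varphi(c).
\end{equation}
Here $f,c\in W$, because $W$ is closed. Apply Lemma~\ref{compact}(1) to the group $\fH_F$ and the pairs $(\id,h_j)$, once for each of the $k$ coordinates. After passing to a subsequence we obtain $l_j\in\fL$ and $\iota,\iota'\in\oL$ with
\[ l_j\to\iota,\qquad l_jh_j\to\iota'. \]
Next apply the same lemma to $\fG_F$ and the triples $(\id,\beta_j^{-1},f_jl_j^{-1})$. Along a further subsequence we obtain $g_j\in\fG_F$ with
\[ g_j\to\alpha,\qquad g_j\beta_j^{-1}\to\alpha',\qquad g_jf_jl_j^{-1}\to u, \]
where $\alpha,\alpha'\in\oG_F$ and $u\in W$. Now we compute
\begin{align*}
u\iota&=\lim (g_jf_jl_j^{-1})l_j=\lim g_jf_j=\alpha f,\\
u\iota'&=\lim (g_jf_jl_j^{-1})(l_jh_j)=\lim(g_j\beta_j^{-1})(\beta_jf_jh_j)=\alpha'c.
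\end{align*}
Thus $\varphi(f)=\varphi(u)=\varphi(c)$, which proves \eqref{twolimits}.

Suppose now that $f_j\to f$ in $W$, but $\varphi(f_j)\ne\varphi(f)$ for all $j$. The group $\fL$ is extremely amenable. By Lemma~\ref{canon}, the closure $Z_j$ of $\fG_Ff_j\fL$ contains an $(\fL,\fG_F)$-canonical function $c_j$. In particular, $c_j$ is canonical for the diagonal action of $\fH_F$ on $U^k$. By Lemma~\ref{param} we may pass to a subsequence in which all $c_j$ have the same behaviour. Each $Z_j$ is a union of $\equiv_{\fG_F}$-classes, so one function $c$ lies in every $Z_j$.

Applying \eqref{twolimits} to the constant sequence with value $f_j$ gives $\varphi(f_j)=\varphi(c)$. On the other hand, we can choose $\beta_j$ and $h_j$ such that $\beta_jf_jh_j$ agrees with $c$ on the first $j$ elements of an enumeration of $U^k$. Then \eqref{twolimits} gives $\varphi(f)=\varphi(c)$, a contradiction.
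\end{proof}

The following statement is a substitute for the small index property. The idea that $\oG$ is easier to reconstruct than $\fG$ goes back to Lascar (cf.\ \cite{MarPin25}).

\begin{proposition}\label{injective}
Suppose that the monoid $\oG$ acts on a countable set $Y$ by injective maps. Then for each $y\in Y$ the map $\alpha\mapsto\alpha y$ is locally constant.
\end{proposition}
\begin{proof}
Fix $y\in Y$. For $\alpha,\beta,\alpha',\beta'\in\oG$ we have
\begin{equation}\label{pairtype}
(\alpha,\beta)\equiv_\fG(\alpha',\beta')\ \text{ and }\ \alpha y=\beta y\quad\text{imply}\quad\alpha'y=\beta'y.
\end{equation}
Indeed, Lemma~\ref{compact}(2) gives $\gamma,\gamma'\in\oG$ with $\gamma\alpha=\gamma'\alpha'$ and $\gamma\beta=\gamma'\beta'$, and $\gamma'$ acts injectively. In what follows we identify a pair $(\alpha,\beta)$ with the function $(x,x')\mapsto(\alpha(x),\beta(x'))$ from $B^2$ to $B^2$.

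Write $B$ as an increasing union of finite sets $F_i$, and let $\fH_i:=\fH_{F_i}$. Apply Lemma~\ref{canon} to the pair $(\id,\id)$, with $\fH_i\times\fH_i$ acting on the arguments and $\fH_i$ acting on the values. We obtain $e_i^0,e_i^1\in\oH_i$ such that
\begin{equation}\label{canpair}
(e_i^0\iota,e_i^1\iota')\equiv_\fG(e_i^0,e_i^1)\qquad\text{for all }\iota,\iota'\in\oH_i.
\end{equation}
Since $e_i^0$ and $e_i^1$ fix $F_i$ pointwise, the limit
\[ \alpha_s:=\lim_{j\to\infty}e_0^{s_0}e_1^{s_1}\cdots e_j^{s_j} \]
exists in $\oH$ for every $s\in\{0,1\}^\omega$. As $Y$ is countable, there are $s\ne t$ with $\alpha_sy=\alpha_ty$. Let $i$ be the first place where they differ, say $s_i=0$ and $t_i=1$. Then
\[ \alpha_s=\gamma e_i^0\iota,\qquad\alpha_t=\gamma e_i^1\iota' \]
for some $\gamma\in\oH$ and $\iota,\iota'\in\oH_i$. Cancelling $\gamma$ and using \eqref{pairtype} and \eqref{canpair}, we get $e_i^0y=e_i^1y$. For arbitrary $\kappa\in\oH_i$ the same two facts now yield
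\[ e_i^0\kappa y=e_i^1y=e_i^0y, \]
and hence $\kappa y=y$. So $\oH_F$ fixes $y$, where $F:=F_i$.

Finally, let $W:=\oG\times\oG$, and let $\varphi(\alpha,\beta)$ be the truth value of $\alpha y=\beta y$. We have $\varphi(\gamma\alpha\iota,\gamma\beta\iota')=\varphi(\alpha,\beta)$ for all $\gamma\in\oG$ and $\iota,\iota'\in\oH_F$. By Proposition~\ref{key}, $\varphi$ is constant near each pair $(\alpha,\alpha)$. In other words, $\beta y=\alpha y$ for all $\beta$ close to $\alpha$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\bA$ be interpretable in the canonically finite structure $\bB$, and let $X$ be countable. Let $\xi$ be a monoid homomorphism $\End(\bA)\to\fT_X$ or a clone homomorphism $\Pol(\bA)\to\fO_X$. Then $\xi$ is continuous if and only if $\xi(\alpha^A)$ is injective for every $\alpha\in\oG$.
\end{theorem}
\begin{proof}
If $\xi$ is continuous, then $\xi(\alpha^A)$ is a limit of permutations, so it is injective.

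For the converse, let $\fC$ be the set of $k$-ary members of the domain of $\xi$, where $k=1$ in the case of monoids. Let $x_1,\dots,x_k,y\in X$. We have to show that
\[ V:=\{f\in\fC\mid\xi(f)(x_1,\dots,x_k)=y\} \]
is open. By Proposition~\ref{injective} there is a finite $F\subseteq B$ such that $\xi(\alpha^A)$ fixes $x_1,\dots,x_k,y$ for all $\alpha\in\oG_F$. For $f\in\fC$ and $\alpha,\iota_1,\dots,\iota_k\in\oG_F$ put $f':=\alpha^Af(\iota_1^A,\dots,\iota_k^A)$. Then
\[ \xi(f')(x_1,\dots,x_k)=\xi(\alpha^A)\bigl(\xi(f)(x_1,\dots,x_k)\bigr). \]
Since $\xi(\alpha^A)$ is injective and fixes $y$, we have $f'\in V$ if and only if $f\in V$.

Let $p\colon U\to A$ be the interpretation, and fix $s\colon A\to U$ with $ps=\id_A$. Let $W$ consist of all $w\colon U^k\to U$ for which there is an $f\in\fC$ with $pw=f(p,\dots,p)$. Such an $f$ must be equal to $f_w:=pw(s,\dots,s)$, which depends continuously on $w$. Since $\fC$ is closed, so is $W$. Let $\varphi(w)$ be the truth value of $f_w\in V$. By the previous paragraph, $W$ and $\varphi$ satisfy the assumptions of Proposition~\ref{key}. Thus $\{w\in W\mid f_w\in V\}$ is open in $W$. The set $V$ is its preimage under the continuous map $f\mapsto sf(p,\dots,p)$ from $\fC$ to $W$.
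\end{proof}

\begin{remark}
The condition of Theorem~\ref{criterion} is always met if all operations in the image of $\xi$ are idempotent. For the clone of projections this gives the theorem of Karl and Pinsker \cite{KarPin26} that was quoted in the introduction.
\end{remark}

\section{Discontinuous isomorphisms}

In this section $\bB$ is any infinite $\omega$-categorical structure, and $\fG=\Aut(\bB)$.

\begin{definition}
Let $\Omega\subseteq B^m$ be non-empty and $\fG$-invariant, and let $n\ge1$. An \emph{obstruction} for $\bB$ is a family $(W_j)_{j\le\omega}$ of non-empty closed sets of functions $\Omega\to B^n$, each satisfying $\fG W_j\fG\subseteq W_j$, such that
\begin{enumerate}
\item[(a)] $W_j\cap W_\omega=\emptyset$ for all $j<\omega$,
\item[(b)] if $j_0<j_1<\dots<\omega$, if $w_i\in W_{j_i}$ for all $i$, and if $w_i\to w$, then $w\in W_\omega$.
\end{enumerate}
\end{definition}

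By Lemma~\ref{compact}(1), sequences as in (b) always exist. In particular, the non-emptiness of $W_\omega$ follows from the other conditions.

\begin{lemma}\label{obstruction}
If $\bB$ is not canonically finite, then it has an obstruction.
\end{lemma}
\begin{proof}
Suppose first that some orbit $\Omega$ does not have finite Ramsey degree. For each $t<\omega$ choose a function $c_t$ on $\Omega$ with finite image and a finite $S_t\subseteq\Omega$ such that $|c_t(g(S_t))|>t$ for all $g\in\fG$. As $B$ is infinite, there are functions $w_j\colon\Omega\to B$ with $\ker w_j=\bigcap_{t\le j}\ker c_t$. Let $W_j$ be the closure of $\fG w_j\fG$, and let
\[ W_\omega:=\{w\colon\Omega\to B\mid |w(g(S_t))|>t\text{ for all }t<\omega,\ g\in\fG\}. \]
The members of $W_j$ take at most as many values as $w_j$, while those of $W_\omega$ take infinitely many. This gives (a). The members of $W_j$ satisfy the inequalities in the definition of $W_\omega$ for all $t\le j$. This gives (b).

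Suppose now that all orbits have finite Ramsey degree. By Theorem~\ref{zucker} there is a Ramsey subgroup $\fH$ with the expansion property. By assumption, for some $m$ and $n$ there are $(\fH,\fG)$-canonical functions $c_j\colon B^m\to B^n$, $j<\omega$, with pairwise different behaviours. By Lemma~\ref{compact} we may assume that they converge. Consider $(c_j,c_{j+1})$ as a function $B^m\to B^{2n}$. Let $W_j$ be the closure of $\fG(c_j,c_{j+1})\fG$, and let
\[ W_\omega:=\{(u,v)\mid u,v\colon B^m\to B^n,\ u\equiv_\fG v\}. \]

For each $j$ there is a tuple $\td$ of elements of $B^m$ such that $c_j(\td)$ and $c_{j+1}(\td)$ lie in different $\fG$-orbits. By canonicity, the same holds for all tuples in the $\fH$-orbit of $\td$. Let $S\subseteq B$ be the finite set that the expansion property provides for $\td$. Then for every $(u,v)\in\fG(c_j,c_{j+1})\fG$ the restrictions of $u$ and $v$ to $S^m$ are not $\equiv_\fG$-equivalent. As $S$ is finite, this remains true on $W_j$, and (a) follows.

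For (b) fix $r\ge1$. The group $\fH$ has finitely many orbits on $(B^m)^r$, and for large $j$ the functions $c_j$ and $c_{j+1}$ agree on a fixed set of representatives. For these $j$ canonicity gives $\tp_r(c_j)=\tp_r(c_{j+1})$, and hence $\tp_r(u)=\tp_r(v)$ for all $(u,v)\in W_j$. So a limit as in (b) satisfies this equation for every $r$, and it belongs to $W_\omega$.
\end{proof}

\begin{proposition}\label{discont}
Suppose that $\bB$ has an obstruction. Then there are a structure $\bA$ interpretable in $\bB$, a countable structure $\bC$, and discontinuous isomorphisms $\End(\bA)\to\End(\bC)$ and $\Pol(\bA)\to\Pol(\bC)$. Moreover, $\End(\bA)$ contains all constant functions, and $\End(\bC)$ has only one weak orbit.
\end{proposition}
\begin{proof}
Each $W_j$ with $j<\omega$ meets only finitely many of the other sets, since otherwise Lemma~\ref{compact}(1) and (b) would produce an element of $W_j\cap W_\omega$. After passing to a subsequence, we may thus assume that the $W_j$, $j\le\omega$, are pairwise disjoint.

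Let $A$ be the disjoint union of $\Omega$, $B^n$, and a point $*$. The monoid $\oG$ acts on $A$, fixing $*$, and in this way becomes a closed submonoid of $\fT_A$. For $w\colon\Omega\to B^n$ let $\widehat w\in\fT_A$ be the extension of $w$ that maps $A\setminus\Omega$ to $*$. Let $\fM$ consist of $\oG$, of all $\widehat w$ with $w\in\bigcup_{j\le\omega}W_j$, and of all constant functions. It is closed by (b). It is a monoid, because $\alpha\widehat w\beta=\widehat{\alpha w\beta}$ for $\alpha,\beta\in\oG$, and because a product of two functions of the form $\widehat w$ is constant.

Let $N:=\{1,0\}\cup\{z_j\mid j\le\omega\}$ be the monoid in which $1$ is neutral and any product of two other elements is $0$. Define $\psi\colon\fM\to N$ by
\[
\psi(f):=\begin{cases}1&f\in\oG,\\ z_j&f=\widehat w\text{ with }w\in W_j,\\ 0&f\text{ is constant.}\end{cases}
\]
This is a homomorphism with closed fibres. Put $C:=A\times N$, and define an injective homomorphism $\xi\colon\fM\to\fT_C$ by
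\[ \xi(f)(a,x):=(f(a),\psi(f)x). \]
If $(\xi(f_i))_{i<\omega}$ converges, then the $f_i$ converge to some $f\in\fM$, and $\psi(f_i)$ is eventually constant. The eventual value is $\psi(f)$, because the fibres are closed. Hence the limit is $\xi(f)$, and $\xi(\fM)$ is closed. For a sequence $w_i\to w$ as in (b) we have $\widehat{w}_i\to\widehat w$, but $\psi(\widehat{w}_i)\ne\psi(\widehat w)$ for all $i$. So $\xi$ is not continuous. Moreover, $\xi(f)$ is constant if and only if $f$ is constant. In particular, $\xi(\fM)$ has only one weak orbit.

Let $\bA$ and $\bC$ carry all relations that are invariant under $\fM$ and $\xi(\fM)$, respectively. Then $\End(\bA)=\fM$ and $\End(\bC)=\xi(\fM)$. The relations of $\bA$ are $\fG$-invariant, and $A$ is an equivariant image of $\Omega\times B^n\times B^3$, where the equalities among the last three coordinates select one of the three parts. Thus $\bA$ is interpretable in $\bB$.

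The operations $f\pi$, with $f\in\fM$ and $\pi$ a projection, form a closed clone, which is therefore $\Pol(\bA)$. The same applies to $\xi(\fM)$ and $\Pol(\bC)$. For projections $\pi,\pi'$ of equal arity we have $f\pi=f'\pi'$ if and only if $f=f'$ and either $\pi=\pi'$ or $f$ is constant. It follows that $f\pi\mapsto\xi(f)\pi$ is a well-defined clone isomorphism. It extends $\xi$, so it is not continuous.
\end{proof}

\section{Automatic homeomorphicity}

Two steps separate Theorem~\ref{criterion} from automatic homeomorphicity. We must verify its condition for isomorphisms, and we must take care of the inverse map. For the first step we use the open mapping theorem in the following form.

\begin{proposition}[{\cite[Corollary 2.8]{Las91}}]\label{lascar}
A continuous isomorphism between closed permutation groups on countable sets has a continuous inverse.
\end{proposition}

\begin{proposition}\label{closedimage}
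Let $\bA$ be interpretable in a canonically finite structure $\bB$, let $\fG=\Aut(\bB)$, and let $X$ be countable. Let $\xi\colon\End(\bA)\to\fT_X$ be an injective homomorphism with closed image. Then $\theta(\alpha):=\xi(\alpha^A)$ is injective for every $\alpha\in\oG$.
\end{proposition}
\begin{proof}
For $x,x'\in X$ write $x\sim x'$ if $\theta(\alpha)(x)=\theta(\alpha)(x')$ for some $\alpha\in\oG$. Choose a witness for each of the countably many related pairs. Any two elements of $\oG$ are $\equiv_\fG$-equivalent, so by Lemma~\ref{compact}(2) these witnesses have a common left multiple $\gamma\in\oG$. Thus $\sim$ is the kernel of $\theta(\gamma)$.

Let $\alpha\in\oG$. Clearly, $\theta(\alpha)(x)\sim\theta(\alpha)(x')$ implies $x\sim x'$. Conversely, let $x\sim x'$. By Lemma~\ref{compact}(2) there are $\beta,\beta'\in\oG$ with $\beta\gamma=\beta'\alpha$, and then $\beta'$ witnesses $\theta(\alpha)(x)\sim\theta(\alpha)(x')$. Hence $\oG$ acts on $X/{\sim}$ by injective maps. By Proposition~\ref{injective}, the map $\alpha\mapsto\theta(\gamma\alpha)$ from $\oG$ to $\fT_X$ is continuous.

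We claim that the graph of $\theta$ is closed in $\oG\times\fT_X$. Suppose that $\alpha_j\to\alpha$ and that $\theta(\alpha_j)$ converges. Since the image of $\xi$ is closed, the limit is $\xi(f)$ for some $f\in\End(\bA)$. Then
\[ \xi(\gamma^Af)=\lim\theta(\gamma\alpha_j)=\theta(\gamma\alpha)=\xi(\gamma^A\alpha^A). \]
Both $\xi$ and $\gamma^A$ are injective, so $f=\alpha^A$, as claimed.

It follows that $\{(g,\theta(g))\mid g\in\fG\}$ is a closed permutation group on the disjoint union of $B$ and $X$. Proposition~\ref{lascar}, applied to its projection onto $\fG$, shows that $\theta$ is continuous on $\fG$.

Now let $\alpha=\lim g_j$ with $g_j\in\fG$. Each $x\in X$ is fixed by $\theta(\fG_F)$ for some finite $F$. The $g_j$ eventually agree on $F$, so $\theta(g_j)(x)$ is eventually constant. Hence the permutations $\theta(g_j)$ converge in $\fT_X$. Their limit is injective, and by the claim it is $\theta(\alpha)$.
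\end{proof}

The second step works for all $\omega$-categorical structures. Related results under additional assumptions can be found in \cite{BodPinPon17,NGMP26,PecPec16}.

\begin{proposition}\label{open}
Let $\Aut(\bA)$ be oligomorphic and let $X$ be countable. Then every continuous injective homomorphism $\xi$ from $\End(\bA)$ to $\fT_X$, or from $\Pol(\bA)$ to $\fO_X$, is a homeomorphism onto its image.
\end{proposition}
\begin{proof}
Otherwise there are $f_j$ and $f$ of the same arity, and a tuple $\ta$, such that $\xi(f_j)\to\xi(f)$ and $f_j(\ta)\ne f(\ta)$ for all $j$. Apply Lemma~\ref{compact}(1) to the pairs $(\id,f_j)$. Along a subsequence we obtain $g_j\in\Aut(\bA)$ with $g_j\to\gamma$ and $g_jf_j\to h$. Both limits lie in the domain of $\xi$, and
\[ \xi(h)=\lim\xi(g_j)\xi(f_j)=\xi(\gamma)\xi(f)=\xi(\gamma f). \]
Hence $h=\gamma f$. For large $j$ we get
\[ g_j(f_j(\ta))=h(\ta)=\gamma(f(\ta))=g_j(f(\ta)), \]
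which contradicts the injectivity of $g_j$.
\end{proof}

\begin{theorem}\label{main}
For a countably infinite $\omega$-categorical structure $\bB$ the following are equivalent:
\begin{enumerate}
\item $\bB$ is canonically finite,
\item $\End(\bA)$ has automatic homeomorphicity for every $\bA$ interpretable in $\bB$,
\item $\Pol(\bA)$ has automatic homeomorphicity for every $\bA$ interpretable in $\bB$,
\item whenever $\bA$ is interpretable in $\bB$ and $\End(\bA)$ contains all constant functions, $\End(\bA)$ has automatic homeomorphicity with respect to the structures whose endomorphism monoid has only one weak orbit.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $\xi$ be an isomorphism $\End(\bA)\to\End(\bC)$ or $\Pol(\bA)\to\Pol(\bC)$. In both cases $\xi$ maps $\End(\bA)$ isomorphically onto the closed monoid $\End(\bC)$. By Proposition~\ref{closedimage} and Theorem~\ref{criterion}, $\xi$ is continuous. By Proposition~\ref{open}, it is a homeomorphism. This proves (2) and (3), and (4) is a special case of (2).

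If (1) fails, then (2), (3), and (4) fail by Lemma~\ref{obstruction} and Proposition~\ref{discont}.
\end{proof}

\begin{theorem}\label{mainfin}
Let $\bB$ be countably infinite and homogeneous in a finite relational signature. Then the following are equivalent:
\begin{enumerate}
\item $\bB$ has an $\omega$-categorical Ramsey expansion,
\item $\End(\bA)$ has automatic homeomorphicity for every $\bA$ interpretable in $\bB$,
\item $\Pol(\bA)$ has automatic homeomorphicity for every $\bA$ interpretable in $\bB$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{finhom}.
\end{proof}

\begin{corollary}\label{examples}
Every closed monoid and every closed clone that contains the automorphism group of one of the following structures has automatic homeomorphicity:
\begin{itemize}
\item the rationals $(\bQ,\le)$,
\item the generic poset $(\bP,\le)$,
\item the generic tournament,
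\item any free homogeneous structure in a finite relational signature, such as the Rado graph, the generic $k$-uniform hypergraphs, and the Henson graphs and digraphs.
\end{itemize}
\end{corollary}
\begin{proof}
These structures are homogeneous in a finite signature, and each has a homogeneous Ramsey expansion by a linear order (cf.\ \cite{HubNes19,KecPesTod05}). Apply Theorem~\ref{mainfin} to their first order reducts.
\end{proof}

\begin{corollary}
Let $\bA$ be interpretable in a canonically finite structure, and let $\bC$ be $\omega$-categorical. Then $\bA$ and $\bC$ are primitive positive bi-interpretable if and only if $\Pol(\bA)$ and $\Pol(\bC)$ are isomorphic as abstract clones.
\end{corollary}
\begin{proof}
By \cite{BodPin15}, two $\omega$-categorical structures are primitive positive bi-interpretable if and only if their polymorphism clones are isomorphic as topological clones. Now use Theorem~\ref{main}.
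\end{proof}

Bodirsky, Pinsker and Tsankov \cite{BodPinTsa13} asked whether every homogeneous structure in a finite relational signature has a Ramsey expansion of the same kind. The recent preprint \cite{Cex26} constructs an amalgamation class in a finite relational signature that has no precompact Ramsey expansion at all (see also \cite{Enc26}). The limit of this class has no $\omega$-categorical Ramsey expansion. We use this result only in the next corollary.

\begin{corollary}\label{cex}
There is a first order reduct $\bA$ of a homogeneous structure in a finite relational signature such that $\End(\bA)$ contains all constant functions, and neither $\End(\bA)$ nor $\Pol(\bA)$ has automatic homeomorphicity.
\end{corollary}
\begin{proof}
Let $\bB$ be the limit just mentioned, and let $\bA$ be given by Lemma~\ref{obstruction} and Proposition~\ref{discont}. Its carrier is the disjoint union of $\Omega$, $B^n$, and $\{*\}$. Equip this set with predicates for the three parts. For equality and for each basic relation of $\bB$, add all relations which say that it holds between specified coordinates of the arguments. This gives a finite signature. Every isomorphism between substructures induces an isomorphism between the substructures of $\bB$ formed by the occurring coordinates. Hence the new structure is homogeneous, and its automorphisms are those induced by $\Aut(\bB)$. So $\bA$ is one of its first order reducts.
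\end{proof}

\begin{remark}
In Theorems~\ref{main} and~\ref{mainfin} automatic homeomorphicity cannot be strengthened to uniqueness of the Polish topology. By \cite[Proposition 5.1]{EJMPP23}, the monoid $\overline{\Aut(\bB)}$ always has a second Polish semigroup topology.
\end{remark}

\section{The Urysohn space and the generic poset}

In this section $\bU$ is either the rational Urysohn space or $(\bP,\le)$. Accordingly, $\cC$ is the class of countable rational metric spaces or of countable posets, and homomorphisms are the non-expansive or the monotone maps. In both cases $\bU$ is \emph{homomorphism-homogeneous}, that is, every homomorphism from a finite substructure into $\bU$ extends to an endomorphism (cf.\ \cite[Example 3.4, Lemma 3.5, Proposition 3.8]{Dol14}).

Two members of $\cC$ that intersect in a non-empty finite substructure $E$ have a standard amalgam in $\cC$. For $x$ and $y$ on different sides one puts
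\[ d(x,y):=\min_{e\in E}\bigl(d(x,e)+d(e,y)\bigr), \]
respectively $x\le y$ if $x\le e\le y$ for some $e\in E$. A map from the amalgam to a member of $\cC$ is a homomorphism as soon as it is one on both sides.

Now let $\bX\in\cC$, and let countably many one-point extensions $E_i\cup\{z_i\}$ of non-empty finite substructures of $\bX$ be given. Amalgamating them one after the other, we obtain a structure in $\cC$ that contains $\bX$ and all $E_i\cup\{z_i\}$. A map from it to a member of $\cC$ is a homomorphism as soon as its restrictions to these substructures are homomorphisms. We say that the $z_i$ have been \emph{freely adjoined} to $\bX$.

The next lemma provides factorizations in the spirit of the gates of \cite{BodPinPon17,PecPec16} and of property $\mathbf{X}$ from \cite{EJMMMP23,EJMPP23}. Its point is that the middle factor comes from the symmetric group. The proof uses a variant of Kat\v{e}tov's construction (cf.\ \cite{KubMas17}). Let $(a_i)_{i<\omega}$ enumerate $U$ without repetitions, and let $\sigma_j\in\fS_\omega$ be the transposition of $j$ and $j+1$.

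\begin{lemma}\label{factor}
There are a homomorphism $\sigma\mapsto\widehat\sigma$ from $\fS_\omega$ to $\Aut(\bU)$ and a $v\in\End(\bU)$ with the following property. If $f,f_j\in\End(\bU)$, and if $f_j$ agrees with $f$ on $\{a_0,\dots,a_j\}$ for all $j<\omega$, then some $u\in\End(\bU)$ satisfies
\[ f=uv\qquad\text{and}\qquad f_j=u\widehat\sigma_jv\quad\text{for all }j<\omega. \]
\end{lemma}
\begin{proof}
Let $\bX_0$ consist of one point $x_0$. We obtain $\bX_{i+1}$ from $\bX_i$ by freely adjoining points $z_i(E,\tau,l)$. Here $E$ ranges over the non-empty finite substructures of $\bX_i$, $\tau$ over the isomorphism types over $E$ of proper one-point extensions of $E$ in $\cC$, and $l$ over $\omega$. The point $z_i(E,\tau,l)$ extends $E$ according to $\tau$. The union of the $\bX_i$ lies in $\cC$ and realizes all one-point extensions of its finite substructures. So we may identify it with $\bU$.

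For $\sigma\in\fS_\omega$ define recursively
\[ \widehat\sigma(x_0):=x_0,\qquad\widehat\sigma(z_i(E,\tau,l)):=z_i(\widehat\sigma(E),\widehat\sigma(\tau),\sigma(l)). \]
This is an action of $\fS_\omega$. By induction and freeness each $\widehat\sigma$ is a homomorphism, and hence an automorphism. Define an embedding $v$ by
\[ v(a_0):=x_0,\qquad v(a_{i+1}):=z_i(\{v(a_0),\dots,v(a_i)\},\tau_i,i), \]
where $\tau_i$ is the image under $v$ of the type of $a_{i+1}$ over $\{a_0,\dots,a_i\}$.

By induction, the point $\widehat\sigma v(a_i)$ determines, and is determined by, the sequence $(\sigma(0),\dots,\sigma(i-1))$. Thus $\widehat\sigma_jv(a_i)=v(a_i)$ for $i\le j$, whereas the points $v(a_i)$ with $i<\omega$ and $\widehat\sigma_jv(a_i)$ with $j<i<\omega$ are pairwise distinct. So we may consistently prescribe
\[ u(v(a_i)):=f(a_i),\qquad u(\widehat\sigma_jv(a_i)):=f_j(a_i)\qquad(i,j<\omega). \]

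Suppose that $u$ has been extended to a homomorphism on $\bX_i$, and let $z=z_i(E,\tau,l)$. If $u(z)$ is prescribed, then $E\cup\{z\}$ is the image of $\{a_0,\dots,a_{i+1}\}$ under $v$ or under some $\widehat\sigma_jv$. On this set $u$ is a homomorphism, because $f$ and $f_j$ are. Otherwise we use homomorphism-homogeneity to choose $u(z)$ such that $u$ is a homomorphism on $E\cup\{z\}$. By freeness, $u$ is then a homomorphism on $\bX_{i+1}$.
\end{proof}

\begin{theorem}\label{urysohn}
Let $\bU$ be the rational Urysohn space or $(\bP,\le)$.
\begin{enumerate}
\item Every homomorphism from $\End(\bU)$ to a second countable topological semigroup is continuous.
\item The topology of pointwise convergence is the only Polish semigroup topology on $\End(\bU)$. In particular, $\End(\bU)$ has automatic homeomorphicity.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\xi\colon\End(\bU)\to T$ be such a homomorphism. By Kechris and Rosendal \cite{KecRos07}, every homomorphism from $\fS_\omega$ to a separable topological group is continuous. The pairs $(\xi(\widehat\sigma),\xi(\widehat\sigma^{-1}))$ form a second countable topological group inside $T\times T^{\mathrm{op}}$. Hence $\sigma\mapsto\xi(\widehat\sigma)$ is continuous.

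Every sequence that converges to $f\in\End(\bU)$ has a subsequence $(f_j)_{j<\omega}$ as in Lemma~\ref{factor}. Since $\sigma_j\to\id$, we get
\[ \xi(f_j)=\xi(u)\xi(\widehat\sigma_j)\xi(v)\to\xi(u)\xi(\id)\xi(v)=\xi(f). \]
As $\End(\bU)$ is metrizable, this shows that $\xi$ is continuous.

(2) Let $\mathcal{T}$ be a Polish semigroup topology. By (1), it is contained in the topology of pointwise convergence. For $a\in U$ let $c_a$ be the constant function with value $a$. The set $K$ of all constant functions equals $\{f\mid fc_{a_0}=f\}$, so it is $\mathcal{T}$-closed. Being countable, it has an isolated point by the Baire category theorem. Left multiplications by automorphisms are homeomorphisms and act transitively on $K$, so $K$ is discrete. The map $f\mapsto fc_a$ into $K$ is $\mathcal{T}$-continuous. Therefore each set
\[ \{f\mid f(a)=b\}=\{f\mid fc_a=c_b\} \]
is $\mathcal{T}$-open, and the two topologies coincide. Finally, an isomorphism onto $\End(\bC)$ pulls the topology of $\End(\bC)$ back to a Polish semigroup topology, so it is a homeomorphism.
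\end{proof}

\begin{remark}
For $(\bP,\le)$, part (2) is due to Elliott, Jonu\v{s}as, Mitchell, P\'eresse and Pinsker \cite{EJMPP23}. Their work also reduces part (1) to the corresponding property of $\Aut(\bP,\le)$. The proof above does not depend on that property.
\end{remark}

\section{Concluding remarks}

Theorem~\ref{main} concerns all structures interpretable in $\bB$ at once. If $\bB$ is not canonically finite, it does not say which of them fail to have automatic homeomorphicity. The examples built in Proposition~\ref{discont} are given in an infinite signature, so they leave the following question open.

\begin{problem}
Is there a structure that is itself homogeneous in a finite relational signature, and whose endomorphism monoid does not have automatic homeomorphicity?
\end{problem}

The proof of Proposition~\ref{injective} makes essential use of non-surjective embeddings. For this reason our results give no information about isomorphisms between automorphism groups.

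\begin{problem}
Does every canonically finite structure have the small index property?
\end{problem}

\end{document}
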